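\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[proposition]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\vep}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\quand}{\quad\text{and}\quad}

\begin{document}

\title[A maximum principle for random 2D matrices]
{Continuity of Lyapunov exponents for random 2D matrices: a proof by the maximum principle}
\author{Claude}
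\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bocker--Viana theorem that the Lyapunov exponents of i.i.d.\ products in $\GL(2,\C)$ vary continuously with the compactly supported distribution. The only estimate is a maximum principle for the mass that a stationary measure gives to sets of small diameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix matrices $A_1,\dots,A_m$ in $G=\GL(2,\C)$ and weights $p_1,\dots,p_m>0$ adding up to $1$. Draw $g_1,g_2,\dots$ independently with law $\sum_i p_i\delta_{A_i}$, and write $\Pi_n=g_n\cdots g_1$. By Furstenberg, Kesten~\cite{FK60}, the limits
\begin{equation}\label{eq.FK}
\lambda_+=\lim_{n\to\infty}\frac1n\log\|\Pi_n\|
\quand
\lambda_-=\lim_{n\to\infty}\frac1n\log\|\Pi_n^{-1}\|^{-1}
\end{equation}
exist and are constant almost surely. This note contains a new proof of the following theorem of Bocker and Viana~\cite{BV}.

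\begin{maintheorem}\label{t.A}
The Lyapunov exponents $\lambda_+$ and $\lambda_-$ are continuous functions of the matrices $A_i\in G$ and the weights $p_i>0$.
\end{maintheorem}

The limits \eqref{eq.FK} also exist when the common law of the $g_j$ is an arbitrary compactly supported probability $\nu$ on $G$. We denote them by $\lambda_\pm(\nu)$, and we prove the theorem of~\cite{BV} in its general form:

\begin{maintheorem}\label{t.B}
Let $\nu$ be a compactly supported probability on $G$ and let $\vep>0$. If a probability $\nu'$ is close enough to $\nu$ in the weak$^*$ topology, and is supported in a small enough neighborhood of $\supp\nu$, then $|\lambda_\pm(\nu')-\lambda_\pm(\nu)|<\vep$.
\end{maintheorem}

The difficulty is to show that stationary measures of nearby distributions cannot pile up at a common fixed point $z$ of $\supp\nu$ that repels on average. Earlier proofs follow balls centered at $z$, or pairs of points near $z$. We consider instead all sets near $z$, wherever they are centered, and look at the best constant $C$ in the inequality
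\[
\text{mass}\le\vep+C\,(\text{diameter})^\alpha .
\]
Pulling a small set back by a random matrix preserves its mass on average, and shrinks it on average. The set may drift away from $z$, but then it lies in an annulus whose whole mass is less than $\vep$. So the best constant is decided by the large sets, and for those there is a trivial bound that does not depend on the perturbation. This is Lemma~\ref{l.max}.

\section{Continuity of Lyapunov exponents}

Here we recall the Oseledets theorem, state the two remaining continuity theorems of~\cite{BV}, and compare our argument with earlier ones.

\subsection{Linear cocycles}\label{ss.cocycles}

Let $(\cX,p)$ be a probability space and $A:\cX\to G$ be measurable, with $\|A\|$ and $\|A^{-1}\|$ bounded. Let $f$ be the shift on $M=\cX^\Z$ and $\mu=p^\Z$. The exponents $\lambda_\pm(A,p)$ of the cocycle $(\bx,v)\mapsto(f(\bx),A_{x_0}v)$ are those of the measure $\nu=A_*p$.

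Suppose that $\lambda_-<\lambda_+$. The theorem of Oseledets~\cite{Os} (see also~\cite[Chapter~4]{Vi}) gives a measurable invariant splitting $\C^2=E^u_{A,\bx}\oplus E^s_{A,\bx}$ into two lines, defined $\mu$-almost everywhere, along which the exponents are $\lambda_+$ and $\lambda_-$, respectively, in both time directions. The line $E^u_{A,\bx}$ depends only on $(x_n)_{n<0}$ and $E^s_{A,\bx}$ only on $(x_n)_{n\ge0}$. For Theorem~\ref{t.B} we need just the one-sided statement: there is a random line $s=s(g_1,g_2,\dots)$ such that, almost surely, for all $v\ne0$,
\begin{equation}\label{eq.Os}
\lim_{n\to\infty}\frac1n\log\|\Pi_nv\|=
\begin{cases}\lambda_- & \text{if } v\in s,\\ \lambda_+ & \text{if } v\notin s.\end{cases}
\end{equation}

\subsection{Continuity theorems}

Let $\|q-p\|$ denote the total variation distance.

\begin{maintheorem}\label{t.C}
Given $(A,p)$ and $\vep>0$, there are $\gamma>0$ and a measurable set $\cZ\subset\cX$ with $p(\cZ)=1$ such that $|\lambda_\pm(B,q)-\lambda_\pm(A,p)|<\vep$ whenever $\sup\|B-A\|<\gamma$, $\|q-p\|<\gamma$ and $q(\cZ)=1$.
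\end{maintheorem}

\begin{maintheorem}\label{t.D}
If $\lambda_-(A,p)<\lambda_+(A,p)$ and $A^k\to A$ uniformly on $\cX$, then $E^u_{A^k}\to E^u_A$ and $E^s_{A^k}\to E^s_A$ in $\mu$-measure.
\end{maintheorem}

\subsection{Previous results}

Furstenberg, Kifer~\cite{FK83} and Hennion~\cite{He} proved continuity under irreducibility assumptions, and Kifer~\cite{Ki} showed that it may fail when a weight tends to zero. Bocker and Viana~\cite{BV} removed all irreducibility assumptions in dimension two. They reduce to diagonal matrices, compare the masses of concentric annuli around the repelling point, and treat the smallest scales by a case analysis of the fixed points of the perturbed matrices.

A second proof, the simplest we know of in the literature, is the energy method of Avila, Eskin, Viana, presented in~\cite[Chapter~10]{Vi}. It couples a stationary measure with itself near the repelling point, pushes the coupling forward, and repairs the marginals while controlling an integral that is singular on the diagonal. This method was extended to Markov products~\cite{MV}, to cocycles with holonomies~\cite{BBB} and to all dimensions~\cite{AEV}. It also underlies the moduli of continuity of Tall, Viana~\cite{TV} and the recent work of Barreto, S\'anchez, Tall, Viana~\cite{BSTV} and Barrientos~\cite{Ba}. For finitely many real matrices with distinct exponents, Duarte, Klein~\cite{DK} obtained a modulus of continuity by another route, through uniform large deviations.

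We keep the outer structure of the second proof. Proposition~\ref{p.defect} is essentially due to Furstenberg, Kifer~\cite{FK83}. The statement of Proposition~\ref{p.key} comes from~\cite[Chapter~10]{Vi} and~\cite{MV}, and the passage to generic distributions, which disposes of atomic stationary measures, comes from~\cite{AEV}. Trading a negative logarithmic average for a small power is a device of Le Page~\cite{LP}.

Our contribution is Lemma~\ref{l.max}, which proves Proposition~\ref{p.key} with no couplings, energies or Margulis functions. It is a quantitative relative of the classical argument with atoms of maximal mass. Recursions for the largest mass of a ball are also familiar for self-similar measures (see, e.g., \cite{FL}), and H\"older bounds for stationary measures are known under non-degeneracy assumptions~\cite{Gu,GKM}. Here the limit distribution has a fixed point, and the lemma is a local bound, with an additive error, that stays uniform in that situation. We have not found it in the literature.

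\medskip

Section~\ref{s.proof} reduces Theorem~\ref{t.B} to Proposition~\ref{p.key}, which is proved in Section~\ref{s.key}. Theorems~\ref{t.A}, \ref{t.C} and~\ref{t.D} are deduced in Section~\ref{s.cons}, and Section~\ref{s.final} collects some remarks. Apart from the theorems of Furstenberg--Kesten and Oseledets stated above, we use only textbook facts from probability and ergodic theory.

\section{Proof of Theorem~\ref{t.B}}\label{s.proof}

For compactly supported probabilities on $G$, we write $\nu_k\to\nu$ if the convergence holds in the weak$^*$ topology and every neighborhood of $\supp\nu$ contains $\supp\nu_k$ for all large $k$. The weak$^*$ topology is metrizable, so Theorem~\ref{t.B} amounts to saying that $\nu_k\to\nu$ implies $\lambda_\pm(\nu_k)\to\lambda_\pm(\nu)$. The supports eventually lie in one compact subset of $G$, so we may pass to the limit in the integral of any continuous function. We have
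\begin{equation}\label{eq.basic}
\lambda_+(\nu)+\lambda_-(\nu)=\int\log|\det g|\,d\nu(g)
\quand
\lambda_+(\nu)=\inf_n\frac1n\,\E\log\|\Pi_n\|.
\end{equation}
The first identity follows from $\|g\|\,\|g^{-1}\|^{-1}=|\det g|$ and the law of large numbers, and the second from subadditivity. Hence $\lambda_++\lambda_-$ is continuous and $\lambda_+$ is upper semicontinuous, and it remains to prove that
\begin{equation}\label{eq.goal}
\liminf_k\lambda_+(\nu_k)\ge\lambda_+(\nu).
\end{equation}
If $\lambda_-(\nu)=\lambda_+(\nu)$, this follows from $2\lambda_+(\nu_k)\ge\lambda_+(\nu_k)+\lambda_-(\nu_k)$. So we assume that $\lambda_-(\nu)<\lambda_+(\nu)$.

Let $\PP$ be the space of lines in $\C^2$. Inside a norm or a determinant, a point of $\PP$ stands for any unit vector spanning it. A probability $\eta$ on $\PP$ is \emph{$\nu$-stationary} if $\eta(E)=\int\eta(g^{-1}E)\,d\nu(g)$ for every Borel set $E$. Such measures exist, by compactness of $\PP$. For any of them, put
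\[
\Lambda(\nu,\eta)=\iint\log\|gx\|\,d\nu(g)\,d\eta(x).
\]
If $x$ has law $\eta$ and is independent of the $g_j$, then every line $\Pi_jx$ has law $\eta$ and is independent of $g_{j+1}$. Writing $\log\|\Pi_nx\|$ as a sum of $n$ increments, we get
\begin{equation}\label{eq.Lambda}
\Lambda(\nu,\eta)=\frac1n\int\E\log\|\Pi_nx\|\,d\eta(x)\quad\text{for all }n\ge1.
\end{equation}
By \eqref{eq.basic}, it follows that $\Lambda(\nu,\eta)\le\lambda_+(\nu)$. This holds for every compactly supported $\nu$.

Call $z\in\PP$ \emph{$\nu$-repelling} if $gz=z$ for all $g\in\supp\nu$ and
\begin{equation}\label{eq.rep}
\int\log\frac{\|gz\|^2}{|\det g|}\,d\nu(g)<0 .
\end{equation}
The proof rests on two propositions. The first says where a loss of exponent must come from.

\begin{proposition}\label{p.defect}
If $\lambda_-(\nu)<\lambda_+(\nu)$ and $\eta$ is a $\nu$-stationary measure with $\Lambda(\nu,\eta)<\lambda_+(\nu)$, then $\eta$ has an atom at a $\nu$-repelling point.
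\end{proposition}

The second, which is the key, says that such an atom cannot be created in the limit.

\begin{proposition}\label{p.key}
Let $\nu_k\to\nu$, and let $\eta_k$ be non-atomic $\nu_k$-stationary measures converging to $\eta$ in the weak$^*$ topology. Then $\eta(\{z\})=0$ for every $\nu$-repelling point $z$.
\end{proposition}

\subsection{Finding the repelling point}

We prove Proposition~\ref{p.defect}. Let $s$ be the random line in \eqref{eq.Os} and put $h(x)=\Pr(s=x)$. Letting $n\to\infty$ in \eqref{eq.Lambda} and using bounded convergence, we find that every $\nu$-stationary measure satisfies
\begin{equation}\label{eq.defect}
\Lambda(\nu,\eta)=\lambda_+-(\lambda_+-\lambda_-)\int h\,d\eta .
\end{equation}
So the hypothesis gives $\int h\,d\eta>0$. In particular, $h(x)>0$ for some $x$.

By \eqref{eq.Os}, $\Pi_ns=s(g_{n+1},g_{n+2},\dots)$ almost surely. Hence, by independence,
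\[
\Pr(s=x\mid g_1,\dots,g_n)=h(\Pi_nx).
\]
By L\'evy's zero--one law, these conditional probabilities converge almost surely to the indicator of the event $\{s=x\}$. That event has positive probability, so $\sup h=1$. At most one point can have $h>1/2$, and therefore $h(z)=1$ for some $z$. Thus $h$ is the indicator of $\{z\}$, and $\eta(\{z\})=\int h\,d\eta>0$.

Since $s=z$ and $g_1s=s(g_2,g_3,\dots)=z$ almost surely, $z$ is fixed by $\nu$-almost every $g$, and hence by all of $\supp\nu$. Applying \eqref{eq.defect} to the stationary measure $\delta_z$ gives $\int\log\|gz\|\,d\nu=\lambda_-$. By \eqref{eq.basic}, the integral in \eqref{eq.rep} then equals $\lambda_--\lambda_+<0$. \qed

\subsection{Smoothing and conclusion}

Assuming Proposition~\ref{p.key}, we prove \eqref{eq.goal}. Let $\nu_{k,t}$ be the law of $g+tu$, where $g$ has law $\nu_k$ and $u$ is independent of $g$ and uniformly distributed in the unit ball of the space of complex $2\times2$ matrices. For small $t>0$ this is an absolutely continuous measure with compact support in $G$, and $\nu_{k,t}\to\nu_k$ as $t\to0$. By upper semicontinuity at $\nu_k$, we can choose $t_k\in(0,1/k)$ such that $\nu_k'=\nu_{k,t_k}$ satisfies
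\[
\lambda_+(\nu_k')\le\lambda_+(\nu_k)+1/k.
\]
Moreover $\nu_k'\to\nu$. So it is enough to prove \eqref{eq.goal} when every $\nu_k$ is absolutely continuous.

In that case, let $\eta_k$ be any $\nu_k$-stationary measure. Given $x,y\in\PP$, the matrices that map $x$ to $y$ lie in a proper linear subspace. Hence
\[
\eta_k(\{y\})=\int\nu_k(\{g:gx=y\})\,d\eta_k(x)=0,
\]
that is, $\eta_k$ is non-atomic. Pass to a subsequence that realizes the lower limit in \eqref{eq.goal} and along which $\eta_k$ converges to some $\eta$. Since $\nu_k\times\eta_k$ converges to $\nu\times\eta$, the measure $\eta$ is $\nu$-stationary and
\[
\lim_k\lambda_+(\nu_k)\ge\lim_k\Lambda(\nu_k,\eta_k)=\Lambda(\nu,\eta).
\]
By Proposition~\ref{p.key}, $\eta$ has no atom at a $\nu$-repelling point. So $\Lambda(\nu,\eta)=\lambda_+(\nu)$, by Proposition~\ref{p.defect}. This proves \eqref{eq.goal}. \qed

\section{Proof of the Key Proposition}\label{s.key}

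\subsection{Preliminary observations}

We use the distance $d(x,y)=|\det(x,y)|$ on $\PP$, which is the sine of the angle between the two lines. For every $g\in G$,
\begin{equation}\label{eq.dist}
d(gx,gy)=\frac{|\det g|}{\|gx\|\,\|gy\|}\,d(x,y).
\end{equation}
Fix $z\in\PP$ and let $U_R$ be the closed ball of radius $R$ around $z$. By \eqref{eq.dist}, the map $g^{-1}$ is Lipschitz on $U_R$ with constant
\[
L_R(g)=\max_{x\in U_R}\frac1{|\det g|\,\|g^{-1}x\|^2}.
\]
The function $L_R$ is continuous on $G$ and decreases to $L_0$ as $R\to0$. If $gz=z$ then $L_0(g)=\|gz\|^2/|\det g|$, the quantity that appears in \eqref{eq.rep}.

\subsection{Main estimate}

The distribution in the next lemma need not fix $z$.

\begin{lemma}[Maximum principle]\label{l.max}
Let $\alpha>0$ and $0<2r\le R$, and let $\nu'$ be a compactly supported probability on $G$ such that
\begin{itemize}
\item[(a)] $g^{-1}U_{2r}\subset U_R$ for every $g\in\supp\nu'$;
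\item[(b)] $\theta:=\int L_R^\alpha\,d\nu'<1$.
\end{itemize}
If $\eta'$ is a non-atomic $\nu'$-stationary measure then, for every Borel set $E\subset U_R$,
\[
\eta'(E)\le\eta'(U_R\setminus U_r)+\eta'(U_R)\Big(\frac{\diam E}{r}\Big)^\alpha .
\]
\end{lemma}

\begin{proof}
Fix $\vep>\eta'(U_R\setminus U_r)$ and let $C\ge0$ be the least constant such that
\begin{equation}\label{eq.best}
\eta'(E)\le\vep+C(\diam E)^\alpha\quad\text{for all Borel sets }E\subset U_R.
\end{equation}
It is finite: $\eta'$ has no atoms and $\PP$ is compact, so all sets of small enough diameter have mass less than $\vep$. Put $C_0=\eta'(U_R)\,r^{-\alpha}$. Every $E\subset U_R$ falls into one of three cases.
\begin{itemize}
\item If $\diam E\ge r$, then $\eta'(E)\le\eta'(U_R)\le C_0(\diam E)^\alpha$.
\item If $E$ is disjoint from $U_r$, then $\eta'(E)\le\vep$.
\item Otherwise $E\subset U_{2r}$. By (a), we may apply \eqref{eq.best} to $g^{-1}E$ for every $g\in\supp\nu'$. This set has diameter at most $L_R(g)\diam E$, so
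\[
\eta'(E)=\int\eta'(g^{-1}E)\,d\nu'(g)\le\vep+\theta C(\diam E)^\alpha .
\]
\end{itemize}
Thus \eqref{eq.best} holds with $\max\{C_0,\theta C\}$ in place of $C$. By minimality, $C\le\max\{C_0,\theta C\}$. As $\theta<1$, this forces $C\le C_0$. Now let $\vep$ decrease to $\eta'(U_R\setminus U_r)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.key}}

Let $z$ be $\nu$-repelling. The function $\alpha\mapsto\int L_0^\alpha\,d\nu$ equals $1$ at $\alpha=0$, and its derivative there is negative, by \eqref{eq.rep}. So we may fix $\alpha>0$ such that $\int L_0^\alpha\,d\nu<1$. Let $R>0$ be any number small enough that $\int L_R^\alpha\,d\nu<1$.

The set $\{(g,x):d(g^{-1}x,z)<R\}$ is open and contains the compact set $\supp\nu\times\{z\}$. Hence there is $r\in(0,R/2)$ such that $g^{-1}U_{2r}\subset U_R$ for all $g$ in a neighborhood of $\supp\nu$. Since $\nu_k\to\nu$, conditions (a) and (b) hold for $\nu_k$ when $k$ is large. For $0<\rho<r$, Lemma~\ref{l.max} gives
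\[
\eta_k(U_\rho)\le\eta_k\big(\{x:r\le d(x,z)\le R\}\big)+(2\rho/r)^\alpha .
\]
The set on the left is a neighborhood of $z$, and the set on the right is closed. So weak$^*$ convergence yields
\[
\eta(\{z\})\le\eta(U_R\setminus\{z\})+(2\rho/r)^\alpha .
\]
Letting $\rho\to0$ and then $R\to0$, we get $\eta(\{z\})=0$. This proves Proposition~\ref{p.key}, and with it Theorem~\ref{t.B}. \qed

\section{Consequences of Theorem~\ref{t.B}}\label{s.cons}

\subsection{Proof of Theorems~\ref{t.A} and~\ref{t.C}}

Put $\nu=A_*p$ and $\cZ=A^{-1}(\supp\nu)$, so that $p(\cZ)=1$. If $(B,q)$ is as in Theorem~\ref{t.C}, then $B_*q$ is supported in the closed $\gamma$-neighborhood of $\supp\nu$. Moreover,
\[
\Big|\int\varphi\circ B\,dq-\int\varphi\circ A\,dp\Big|\le2\gamma
\]
for every $1$-Lipschitz function $\varphi$ with $|\varphi|\le1$. So $B_*q$ is weak$^*$ close to $\nu$ when $\gamma$ is small, and Theorem~\ref{t.B} applies. (This deduction is pointed out in~\cite{BV}.) Theorem~\ref{t.A} is the case $\cX=\{1,\dots,m\}$, where $\cZ=\cX$ because all the weights are positive. \qed

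\subsection{Proof of Theorem~\ref{t.D}}

Put $\nu=A_*p$ and $\nu_k=A^k_*p$. Then $\nu_k\to\nu$, so the two exponents of $\nu_k$ are distinct for large $k$. Let $m_k$ be the law of the pair $(E^u_{A^k,\bx},E^u_{A,\bx})$ on $\PP\times\PP$. This pair is independent of $x_0$, and the Oseledets lines are invariant. Therefore
\[
\int\varphi\,dm_k=\iint\varphi(A^k_tx,A_ty)\,dp(t)\,dm_k(x,y)
\]
for every continuous $\varphi$. By the same independence and the ergodic theorem, the marginals $\eta_k$ and $\eta^u$ of $m_k$ satisfy $\Lambda(\nu_k,\eta_k)=\lambda_+(\nu_k)$ and $\Lambda(\nu,\eta^u)=\lambda_+(\nu)$.

Let $m$ be any accumulation point of $(m_k)_k$. As $A^k\to A$ uniformly, $m$ is $\nu$-stationary for the diagonal action on $\PP\times\PP$. By Theorem~\ref{t.B}, both of its marginals have $\Lambda=\lambda_+(\nu)$. So, by \eqref{eq.defect}, for $m$-almost every $(x,y)$ we have $x\ne s$ and $y\ne s$ almost surely. Then \eqref{eq.Os} and \eqref{eq.dist} give
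\[
d(\Pi_nx,\Pi_ny)\le\frac{|\det\Pi_n|}{\|\Pi_nx\|\,\|\Pi_ny\|}=e^{n(\lambda_--\lambda_+)+o(n)}\longrightarrow0 .
\]
By stationarity and bounded convergence,
\[
\int d(x,y)\,dm=\lim_n\int\E\,d(\Pi_nx,\Pi_ny)\,dm=0 .
\]
As $m$ was arbitrary, $\int d(E^u_{A^k,\bx},E^u_{A,\bx})\,d\mu=\int d(x,y)\,dm_k$ tends to zero. This is the claim about $E^u$. The claim about $E^s$ follows, because $E^s_{A,\bx}$ is the unstable line of the function $t\mapsto A_t^{-1}$ at the reflected sequence $(x_{-1-n})_{n\in\Z}$. \qed

\section{Concluding remarks}\label{s.final}

\subsection{The role of the supports}

Let $\nu_t$ give weight $1-t$ to the diagonal matrix with entries $2$ and $1/2$, and weight $t$ to the rotation by a right angle. Kifer~\cite{Ki} observed that $\lambda_+(\nu_t)=0$ for $0<t<1$, whereas $\lambda_+(\nu_0)=\log2$. So weak$^*$ convergence alone is not enough. The step that fails is condition (a) of Lemma~\ref{l.max}: the rotation carries small sets across the annulus in a single jump.

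\subsection{Decay of mass near the repelling point}

Let $z$ be $\nu$-repelling. The map $(g,x)\mapsto g^{-1}x$ is locally Lipschitz, so there is $c\in(0,1/2)$ such that, for all small $R$, condition (a) holds with $r=cR$ whenever $\supp\nu'$ lies within $cR$ of $\supp\nu$. Condition (b) holds if, in addition, $\nu'$ lies in a fixed weak$^*$ neighborhood of $\nu$. Apply Lemma~\ref{l.max} to $E=U_\rho$ with $2\rho=3^{-1/\alpha}r$. Since $U_\rho\subset U_r$, we get
\[
\eta'(U_\rho)\le\eta'(U_R)-\eta'(U_\rho)+\tfrac13\eta'(U_R),
\quad\text{that is,}\quad
\eta'(U_\rho)\le\tfrac23\,\eta'(U_R),
\]
and the ratio $\rho/R$ does not depend on $R$. This recovers the two-dimensional case of~\cite[Theorem~B]{BSTV}, which is proved there with Margulis functions and recoupling.

\subsection{Open problems}

The proof of Lemma~\ref{l.max} works for random homeomorphisms of any compact metric space. In higher dimension, however, the repelling point is replaced by a projective subspace, along which the inverse maps need not contract, and our argument does not apply as it stands.

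\begin{problem}
Is there a proof of the Avila--Eskin--Viana theorem~\cite{AEV} for $\GL(d)$ by a maximum principle for neighborhoods of subspaces?
\end{problem}

\end{document}
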